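\documentclass{elsarticle}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title{Which spectra satisfy Kato's inequality?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We show that the distances from the eigenvalues of an arbitrary trace class perturbation of a self-adjoint operator to the unperturbed spectrum are summable. This answers a question of Hansmann, and we also prove his conjecture on the zeros of Cauchy transforms. More generally, for every closed set $E\subset\mathbb{C}$ and every $1\leq p<\infty,$ we find the optimal weight for the eigenvalues of $\mathcal{L}_p$-perturbations of normal operators with spectrum in $E.$ It follows that a Kato-type inequality holds for $E$ if and only if $\dist(\cdot,E)^p$ is comparable to a subharmonic function.
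\end{abstract}


\maketitle

\section{Introduction}

Let $H$ be a complex Hilbert space, of finite or infinite dimension. For a compact operator $K$ on $H,$ we write $\mu(K)=\{\mu(k,K)\}_{k\geq0}$ for its singular values in decreasing order. The Schatten ideal $\mathcal{L}_p,$ $1\leq p<\infty,$ carries the norm $\|K\|_p=\|\mu(K)\|_{l_p}.$ If both $A$ and $K$ are self-adjoint, then
\begin{equation}\label{original kato}
\sum_{\lambda\in\ev(A+K)}\dist(\lambda,\sigma(A))^p\leq\|K\|_p^p,\quad K\in\mathcal{L}_p.
\end{equation}
Here, $\ev(B)$ is the family of all eigenvalues\footnote{Each eigenvalue is counted with its algebraic multiplicity, that is, with the dimension of its root subspace. In a finite list $\lambda_0,\dots,\lambda_n$ of eigenvalues, no value may occur more often than its multiplicity. Self-adjoint and normal operators may be unbounded, and $A+K$ is defined on the domain of $A.$} of $B.$ This is a theorem of Kato \cite{Kato}, and we refer to \eqref{original kato} as Kato's inequality.

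Estimates of this type for non-self-adjoint $K$ have been studied extensively, largely because of their applications to Jacobi and Schr\"odinger operators with complex potentials (see e.g. \cite{BGK,DHK,FG,Hansmann2011,Hansmann2013}). Inequality \eqref{original kato} holds for all bounded $A$ and all $K\in\mathcal{L}_p$ if $\sigma(A)$ is replaced with the numerical range of $A$ (see \cite{Hansmann2011}). That version, however, does not see the gaps in the spectrum. Building on the work of Kahan \cite{Kahan} and Gil' for matrices, Hansmann obtained the following result (Corollary 1 in \cite{Hansmann2013}).

\begin{thm}\label{hansmann theorem} For every $1<p<\infty,$ there is a constant $C_p$ such that
$$\sum_{\lambda\in\ev(A+K)}\dist(\lambda,\sigma(A))^p\leq C_p\|K\|_p^p$$
for every bounded self-adjoint operator $A$ and every $K\in\mathcal{L}_p.$
\end{thm}

The proof relies on Matsaev's inequality between the real and imaginary parts of a compact quasi-nilpotent operator.\footnote{The best constant in Matsaev's inequality was recently found by Long \cite{Long}.} The latter fails in $\mathcal{L}_1,$ and the resulting constant $C_p^{1/p}$ is unbounded both as $p\to1$ and as $p\to\infty.$ The trace class case was left open in \cite{Hansmann2013}.

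\begin{quest}\label{trace question} Does Theorem \ref{hansmann theorem} hold for $p=1$?
\end{quest}

The same paper contains a companion problem in function theory. Hansmann conjectured that the answer is positive, and proved convergence when the distances are raised to a power $p>1.$

\begin{quest}\label{cauchy question} Let $\gamma$ be a complex measure on the unit circle $\mathbb{T},$ and suppose that the function $f(z)=\int(1-\bar{\zeta}z)^{-1}d\gamma(\zeta),$ $|z|<1,$ is not identically zero. Do its zeros satisfy
$$\sum_{f(z)=0}\dist(z,\supp\gamma)<\infty?$$
\end{quest}

As far as we know, both questions have remained open. Our first main result answers Question \ref{trace question}, in the stronger form of a Hardy-Littlewood submajorization.

\begin{thm}\label{self-adjoint theorem} There is an absolute constant $C$ with the following property. If $A$ is self-adjoint, $K$ is compact and $\lambda_0,\dots,\lambda_n$ are eigenvalues of $A+K,$ then
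\begin{equation}\label{submaj}
\sum_{k=0}^n\dist(\lambda_k,\sigma(A))\leq C\sum_{k=0}^n\mu(k,K).
\end{equation}
In particular, Theorem \ref{hansmann theorem} holds for all $1\leq p<\infty$ with $C_p=C^p.$
\end{thm}

One cannot simply replace \lq\lq self-adjoint\rq\rq\ with \lq\lq normal\rq\rq\ here. A rank one perturbation of norm $1$ turns the cyclic shift on $\mathbb{C}^n$ into a nilpotent matrix, and so moves $n$ eigenvalues from $\mathbb{T}$ to the origin. Hence, the shape of the spectrum matters. In what follows, $E\subset\mathbb{C}$ is a non-empty closed set and $d_E=\dist(\cdot,E).$

\begin{defi} We call $E$ a Kato set of order $p$ if there is a constant $C$ such that
$$\sum_{\lambda\in\ev(A+K)}d_E(\lambda)^p\leq C\|K\|_p^p$$
for every normal operator $A$ (on any Hilbert space) with $\sigma(A)\subset E$ and every $K\in\mathcal{L}_p.$
\end{defi}

\begin{defi} We denote by $u_{E,p}$ the largest subharmonic function on $\mathbb{C}$ which does not exceed $d_E^p.$
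\end{defi}

Our second main result shows that, for an arbitrary set $E,$ this function is the right substitute for $d_E^p.$ Its second part says that no other weight does better, up to a factor depending only on $p.$

\begin{thm}\label{main theorem} Let $1\leq p<\infty$ and let $E\subset\mathbb{C}$ be a non-empty closed set.
\begin{enumerate}[(a)]
\item\label{main first} If $A$ is normal, $\sigma(A)\subset E,$ $K$ is compact and $\lambda_0,\dots,\lambda_n$ are eigenvalues of $A+K,$ then
$$\sum_{k=0}^nu_{E,p}(\lambda_k)\leq c_p\sum_{k=0}^n\mu(k,K)^p.$$
The constant $c_p$ depends only on $p.$
\item\label{main second} Suppose that a function $\varphi:\mathbb{C}\to[0,\infty)$ satisfies
$$\sum_{\lambda\in\ev(A+K)}\varphi(\lambda)\leq\|K\|_p^p$$
for all normal matrices $A$ with $\sigma(A)\subset E$ and all matrices $K$ of the same size. Then $\varphi\leq u_{E,p}.$
\end{enumerate}
\end{thm}

This yields a complete answer to the question in the title.

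\begin{cor}\label{criterion} The set $E$ is a Kato set of order $p$ if and only if there are a subharmonic function $u$ on $\mathbb{C}$ and a constant $c>0$ such that $cd_E^p\leq u\leq d_E^p.$
\end{cor}

Our method comes from the theory of traces. Sukochev and Zanin \cite{SZ}, developing an argument of Kalton \cite{Kalton}, showed that Lidskii-type formulae are governed by the logarithmic submajorization. Behind their result is an estimate of a spectral sum of a non-normal operator $X$ by the quantity $\sum_k\log_+\mu(k,X).$ This quantity ignores small singular values and grows slowly in the large ones, so a weak type bound suffices to control it. We prove an estimate of the same kind for the operators $X(z)$ which appear in the perturbation determinant (Proposition \ref{log estimate}). At $p=1$ these operators satisfy only a weak type bound, but that is now enough.

In Section \ref{Examples}, we test Corollary \ref{criterion} on two families of sets. The first contains all proper closed subsets of $\mathbb{T}$ and gives the following.

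\begin{cor}\label{cauchy cor} The answer to Question \ref{cauchy question} is positive.
\end{cor}

The second shows that the class of Kato sets does depend on $p.$ For instance, $\mathbb{R}\cup i\mathbb{R}$ is a Kato set of order $p$ if and only if $p>2.$

\section{Preliminaries}

We write $M_n$ for the algebra of complex $n\times n$ matrices, $D(z,r)$ for an open disc and $m$ for the planar Lebesgue measure. As usual, $\partial=\frac12(\partial_x-i\partial_y),$ so that $\Delta=4\partial\bar{\partial}.$

\subsection{Singular values and logarithmic submajorization}

For $X\in M_n$ and $s\geq0,$ let $\mathbf{n}(s,X)$ be the number of singular values of $X$ which exceed $s.$ Thus, $\mathbf{n}(0,X)=\rank X$ and $\mathbf{n}(1,X)\leq\|X\|_2^2.$ The inequalities of Ky Fan (see Chapter II in \cite{GK}) read
\begin{equation}\label{fan}
\mathbf{n}(s+t,X+Y)\leq\mathbf{n}(s,X)+\mathbf{n}(t,Y),\quad \mathbf{n}(st,XY)\leq\mathbf{n}(s,X)+\mathbf{n}(t,Y).
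\end{equation}
We also set
\begin{equation}\label{N def}
\mathbf{N}(X)=\sum_k\log_+\mu(k,X)=\int_1^{\infty}\mathbf{n}(s,X)\frac{ds}{s}.
\end{equation}

Let $\lambda(k,X),$ $0\leq k<n,$ be the eigenvalues of $X$ in the order of decreasing modulus. Weyl \cite{Weyl} proved that they are logarithmically submajorized by the singular values, that is,
$$\prod_{k=0}^l|\lambda(k,X)|\leq\prod_{k=0}^l\mu(k,X),\quad 0\leq l<n.$$
Applying $\log_+$ to both sides and taking the maximum over $l,$ we obtain
\begin{equation}\label{weyl}
\sum_k\log_+|\lambda(k,X)|\leq\mathbf{N}(X).
\end{equation}

\subsection{Subharmonic minorants}

We use standard facts about subharmonic functions from \cite{Ransford}. Take the supremum of all subharmonic minorants of $d_E^p.$ Its upper semicontinuous regularization is subharmonic, and is again a minorant because $d_E$ is continuous. Hence, $u_{E,p}$ is well defined. Clearly, $u_{E,p}\geq0.$

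\begin{lem}\label{minorant lemma} The functions $u_{E,p}$ have the following properties.
\begin{enumerate}[(a)]
\item\label{mla} $|u_{E,1}(z)-u_{E,1}(w)|\leq|z-w|$ for all $z,w\in\mathbb{C}.$
\item\label{mlb} If $p\leq q,$ then $u_{E,p}^{q/p}\leq u_{E,q}.$
\item\label{mlc} For every $z\notin E,$ we have
$$u_{E,1}(z)\geq\frac13\int_0^{2\pi}u_{E,1}\Big(z+\frac12d_E(z)e^{i\theta}\Big)\frac{d\theta}{2\pi}.$$
\end{enumerate}
\end{lem}
\begin{proof} For every $a\in\mathbb{C},$ the function $u_{E,1}(\cdot+a)-|a|$ is a subharmonic minorant of $d_E.$ This gives \eqref{mla}. The function $u_{E,p}^{q/p}$ is a subharmonic minorant of $d_E^q.$ This gives \eqref{mlb}.

For \eqref{mlc}, put $d=d_E(z)$ and replace $u_{E,1}$ inside $D(z,d/2)$ with the Poisson integral of its boundary values. The resulting function $v$ is subharmonic on $\mathbb{C}.$ On the disc, we have $v\leq3d/2$ and $d_E\geq d/2.$ Therefore, $v\leq3d_E$ everywhere, and so $v(z)\leq3u_{E,1}(z).$
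\end{proof}

The next formula is due to Poletsky \cite{Poletsky} (see also \cite{BS}). It is usually stated for functions $f$ holomorphic near the closed unit disc, and these can be replaced with their Taylor polynomials.

\begin{thm}\label{poletsky theorem} The largest subharmonic minorant of a continuous function $\psi:\mathbb{C}\to[0,\infty)$ is given at a point $z$ by
$$\inf\Big\{\int_0^{2\pi}\psi(f(e^{i\theta}))\frac{d\theta}{2\pi}:\ f\mbox{ is a polynomial},\ f(0)=z\Big\}.$$
\end{thm}

\subsection{Cauchy transform}

For a bounded, compactly supported, measurable function $F$ with scalar or matrix values, set
$$(\mathcal{C}F)(z)=\int\frac{F(w)}{w-z}dm(w).$$
Recall that $\mathcal{C}(\bar{\partial}\psi)=-\pi\psi$ for smooth compactly supported $\psi.$

We need the following special case of the non-homogeneous $T(1)$ theorem of Nazarov, Treil and Volberg and of Tolsa (see \cite{NTV} and Chapter 9 in \cite{Tolsa}). The weak boundedness hypothesis of that theorem holds automatically, since the Cauchy kernel is antisymmetric.

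\begin{thm}\label{t1 theorem} Let $\nu$ be a finite positive measure on $\mathbb{C}$ and let
$$(T_rf)(z)=\int_{|w-z|>r}\frac{f(w)}{w-z}d\nu(w).$$
Suppose that $\nu(D(z,r))\leq r$ and $|(T_r1)(z)|\leq1$ for all $z\in\mathbb{C}$ and $r>0.$ Then the norms of the operators $T_r$ on $L_2(\nu)$ are bounded by an absolute constant $c_0.$
\end{thm}

\begin{cor}\label{l2 cor} Let $\omega\geq0$ be a bounded compactly supported function with $|\mathcal{C}\omega|\leq1$ on $\mathbb{C}.$ For every bounded measurable $G:\mathbb{C}\to M_n,$ we have
$$\int\|\mathcal{C}(G\omega)\|_2^2\,\omega\,dm\leq c_0^2\int\|G\|_2^2\,\omega\,dm.$$
\end{cor}
\begin{proof} Let $d\nu=\omega\,dm.$ By Fubini's theorem, the mean values of $(\mathcal{C}\omega)(\zeta)$ and of $(\zeta-z)(\mathcal{C}\omega)(\zeta)$ over the circle $|\zeta-z|=r$ are $(T_r1)(z)$ and $-\nu(D(z,r)),$ respectively. Hence, $\nu$ satisfies the hypotheses of Theorem \ref{t1 theorem}. Apply that theorem to each entry of $G,$ let $r\to0$ and use Fatou's lemma.
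\end{proof}

\section{Main technical estimates}

Throughout this section, $A\in M_n$ is normal and $K\in M_n$ is arbitrary. Fix an orthonormal basis $\{e_i\}$ with $Ae_i=a_ie_i.$ Write $K=V|K|$ with $V$ unitary and set
\begin{equation}\label{X def}
X(z)=|K|^{1/2}(A-z)^{-1}V|K|^{1/2},\quad z\notin\sigma(A).
\end{equation}
Since $\det(1+ST)=\det(1+TS),$ we have
\begin{equation}\label{det identity}
\det(1+tX(z))=\frac{\det(A+tK-z)}{\det(A-z)},\quad t\in\mathbb{C}.
\end{equation}
Proposition \ref{log estimate} bounds a sum over the eigenvalues of $A+K$ by an integral of $\mathbf{N}(2X(z)).$ Propositions \ref{cwikel estimate} and \ref{weak estimate} supply weak type bounds for $X,$ for $p>1$ and for $p=1,$ respectively.

We begin by correcting $\log|1+w|$ so that it vanishes near the origin and still grows logarithmically. Subharmonic functions with these two properties are the basic tool in \cite{Kalton}.

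\begin{lem}\label{kernel lemma} There is a positive, compactly supported measure $\kappa$ on $\mathbb{C}\setminus\{0\}$ of total mass $3$ such that $\kappa(\{-1\})=1$ and the function
$$h(w)=\int\log\Big|1-\frac{w}{\zeta}\Big|d\kappa(\zeta)$$
vanishes for $|w|<\frac12$ and satisfies $h(w)\leq3\log_+(2|w|)$ for all $w\in\mathbb{C}.$
\end{lem}
\begin{proof} Let $\kappa$ be the sum of the unit mass at $-1$ and the measure
$$\Big(2+2\Re\frac{\zeta}{1+\zeta}\Big)\frac{d\theta}{2\pi},\quad \zeta=\frac12e^{i\theta}.$$
The latter is positive because $|\zeta|\leq|1+\zeta|$ on this circle. The expansion $\zeta/(1+\zeta)=-\sum_{k\geq1}(-\zeta)^k$ shows that it has mass $2$ and that it integrates $\zeta^{-k}$ to $-(-1)^k$ for $k\geq1.$ Hence, $\int\zeta^{-k}d\kappa=0$ for all $k\geq1.$ Expanding the logarithm, we get $h(w)=0$ for $|w|<\frac12.$

Let $0<r<\frac12.$ The function $h(w)-3\log(|w|/r)$ is subharmonic and bounded from above on $\{|w|>r\},$ and has zero boundary values on $|w|=r.$ By the maximum principle, it is non-positive there. It remains to let $r\to\frac12.$
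\end{proof}

\begin{prop}\label{log estimate} If $u\geq0$ is a smooth subharmonic function on $\mathbb{C}$ which vanishes on $\sigma(A),$ then
$$\sum_ku(\lambda(k,A+K))\leq\frac3{2\pi}\int\mathbf{N}(2X(z))\Delta u(z)\,dm(z).$$
\end{prop}
\begin{proof} Set $v(z)=\sum_kh(\lambda(k,X(z))).$ Since $X(z)\to0$ as $z\to\infty,$ the function $v$ has compact support. Lemma \ref{kernel lemma} and \eqref{weyl} give
\begin{equation}\label{v upper}
v(z)\leq3\mathbf{N}(2X(z)).
\end{equation}
On the other hand, by \eqref{det identity},
$$v(z)=\int\log|\det(A-\zeta^{-1}K-z)|\,d\kappa(\zeta)-3\log|\det(A-z)|.$$
The eigenvalues of the matrices $A-\zeta^{-1}K,$ $\zeta\in\supp\kappa,$ lie in a bounded set. Hence, $v$ is integrable and, for every smooth compactly supported $\psi,$
$$\frac1{2\pi}\int v\Delta\psi\,dm=\int\sum_k\psi(\lambda(k,A-\zeta^{-1}K))\,d\kappa(\zeta)-3\sum_i\psi(a_i).$$
Choose $\psi$ equal to $u$ on an open disc which contains $\supp v,$ $\sigma(A)$ and all these eigenvalues. The last sum vanishes and the integrand is non-negative. Keeping only the contribution of $\zeta=-1,$ we obtain
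$$\sum_ku(\lambda(k,A+K))\leq\frac1{2\pi}\int v\Delta u\,dm.$$
Since $\Delta u\geq0,$ inequality \eqref{v upper} completes the proof.
\end{proof}

For $p>1,$ the weak type bound requires no cancellation. Its proof follows the splitting argument of Cwikel \cite{Cwikel}.

\begin{prop}\label{cwikel estimate} Let $p>1$ and let $\nu$ be a positive measure such that $\nu(D(a,r))\leq r^p$ for all $a\in\sigma(A)$ and $r>0.$ Then
$$\int\mathbf{n}(s,X(z))\,d\nu(z)\leq\frac{2p}{p-1}\Big(\frac{36}{s}\Big)^p\|K\|_p^p,\quad s>0.$$
\end{prop}
\begin{proof} Rescaling $K,$ we may assume that $s=36.$ Note that $\nu(\sigma(A))=0.$ For $z\notin\sigma(A),$ we have $X(z)=Y_1(z)^*W(z)Y_2(z),$ where $W(z)$ is unitary and
$$Y_1(z)=|A-z|^{-1/2}|K|^{1/2},\quad Y_2(z)=|A-z|^{-1/2}V|K|^{1/2}.$$
By \eqref{fan}, it suffices to show that
\begin{equation}\label{Y estimate}
\int\mathbf{n}(6,Y(z))\,d\nu(z)\leq\frac{p}{p-1}\|K\|_p^p,\quad Y\in\{Y_1,Y_2\}.
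\end{equation}

Put $r_i=|a_i-z|$ and $s_j=\mu(j,K).$ With respect to an eigenbasis of $|K|$ in the domain and the basis $\{e_i\}$ in the range, $Y(z)$ has entries $r_i^{-1/2}b_{ij}s_j^{1/2}.$ Here, $(b_{ij})$ is a unitary matrix which does not depend on $z.$ Discard the columns with $s_j=0$ and put
$$\alpha_i=\lfloor\log_2r_i\rfloor,\quad\beta_j=\lfloor\log_2s_j\rfloor.$$
Write $Y=Y'+Y'',$ where $Y'$ keeps the entries with $\alpha_i<\beta_j.$

For a fixed $l\geq0,$ the entries with $\alpha_i-\beta_j=l$ form blocks, one for each value of $\beta_j.$ Different blocks have no rows or columns in common, and each block has norm at most $2^{(1-l)/2}.$ Therefore,
$$\|Y''\|_{\infty}\leq\sum_{l\geq0}2^{(1-l)/2}<5.$$
Since $\alpha_i<\beta_j$ implies $r_i<s_j,$ it follows that
$$\mathbf{n}(6,Y(z))\leq\|Y'(z)\|_2^2\leq\sum_{i,j}|b_{ij}|^2\frac{s_j}{|a_i-z|}\chi_{D(a_i,s_j)}(z).$$
For $a\in\sigma(A)$ and $t>0,$ we have
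$$\int_{D(a,t)}\frac{t\,d\nu(z)}{|a-z|}=\nu(D(a,t))+t\int_0^t\nu(D(a,r))\frac{dr}{r^2}\leq\frac{p}{p-1}t^p.$$
As $\sum_i|b_{ij}|^2=1,$ we arrive at \eqref{Y estimate}.
\end{proof}

For $p=1,$ the last integral may diverge, and we have to use the cancellation in the Cauchy kernel. What we need is a version of the weak type $(1,1)$ inequality for matrix-valued functions and non-doubling measures due to Cadilhac, Conde-Alonso and Parcet \cite{CCP}. We give a direct proof for the Cauchy kernel. It rests on the next lemma, which is a matrix form of partial balayage \cite{GS}.\footnote{An obstacle problem also replaces the Calder\'on-Zygmund decomposition in the work of Ouyang, Spector and Stockdale \cite{OSS} on the Riesz transform of scalar functions.}

\begin{lem}\label{balayage} Let $\omega:\mathbb{C}\to[0,\infty)$ and $F:\mathbb{C}\to M_n$ be bounded measurable functions which vanish outside $D(0,R/2),$ and let $F\geq0.$ There is a measurable function $G:\mathbb{C}\to M_n$ with $0\leq G\leq1$ such that
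\begin{enumerate}[(a)]
\item\label{bala} $\int\Tr(G)\,\omega\,dm\leq\int\Tr(F)\,dm.$
\item\label{balb} For $\omega\,dm$-almost every $z,$ the matrix $\mathcal{C}(F-G\omega)(z)$ is the sum of a matrix of rank at most $2\Tr(G(z))$ and a matrix of operator norm at most $\frac2R\int\Tr(F)\,dm.$
\end{enumerate}
\end{lem}
\begin{proof} Let $\Omega=D(0,R).$ Consider the real Hilbert space of square integrable functions on $\Omega$ with values in self-adjoint matrices, with inner product $\langle\Phi,\Psi\rangle=\int_{\Omega}\Tr(\Phi\Psi)\,dm.$ The Green function
$$g(z,w)=\log\frac{|R^2-z\bar{w}|}{R|z-w|}$$
is the kernel of a compact self-adjoint operator $\Gamma$ on this space. Hence, the functional
$$G\to\langle\Gamma(F-G\omega),F-G\omega\rangle$$
is weakly continuous on the weakly compact convex set $\{0\leq G\leq1\}.$ Let $G$ be a minimizer, extended by zero to $\mathbb{C},$ and let $U=\Gamma(F-G\omega).$ Since $F-G\omega$ is bounded and compactly supported in $\Omega,$ the function $U$ is continuously differentiable on $\overline{\Omega},$ vanishes on the boundary and satisfies
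\begin{equation}\label{poisson}
-\Delta U=2\pi(F-G\omega)
\end{equation}
in the weak sense.

Let $Q=\chi_{(0,\infty)}(U).$ Differentiating the functional along the segment from $G$ to $Q,$ we get
$$0\geq\langle U,(Q-G)\omega\rangle=\int_{\Omega}\Big(\Tr(U_+(1-G))+\Tr(U_-G)\Big)\omega\,dm.$$
The trace of a product of two positive matrices is non-negative, and vanishes only if the product does. Therefore,
\begin{equation}\label{complementarity}
U_+(1-G)=0,\quad U_-G=0\quad\mbox{$\omega\,dm$-almost everywhere.}
\end{equation}

We claim that $U\geq0.$ For self-adjoint matrices $Y$ and $Z,$ we have
$$-\Tr((Y_--Z_-)(Y-Z))=\|Y_--Z_-\|_2^2+\Tr(Y_-Z_+)+\Tr(Z_-Y_+)\geq\|Y_--Z_-\|_2^2.$$
It follows that $U_-$ is Lipschitz and that $\|\partial_xU_-\|_2^2\leq-\Tr(\partial_xU_-\,\partial_xU)$ almost everywhere, and likewise for $\partial_y.$ Since $U_-$ vanishes on the boundary, it may be used as a test function in \eqref{poisson}. Together with \eqref{complementarity}, this gives
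$$\int_{\Omega}\big(\|\partial_xU_-\|_2^2+\|\partial_yU_-\|_2^2\big)dm\leq-2\pi\langle U_-,F-G\omega\rangle=-2\pi\langle U_-,F\rangle\leq0.$$
Hence, $U_-=0,$ as claimed.

For $|w|<R/2,$ the mean value of $g(\cdot,w)$ over the circle $|z|=3R/4$ is $\log\frac43.$ Thus, the mean value of $\Tr(U)$ over that circle is $\log\frac43\cdot\int\Tr(F-G\omega)\,dm.$ It is non-negative, which proves \eqref{bala}.

By the claim, $Q(z)$ is the projection onto the range of $U(z).$ From \eqref{complementarity} we get $QG=Q$ and, therefore, $\rank Q\leq\Tr(G)$ almost everywhere with respect to $\omega\,dm.$ If $z\in\Omega$ and $U(z)\xi=0,$ then the function $w\to(U(w)\xi,\xi)$ has a minimum at $z,$ so its gradient vanishes there. By polarization, $(1-Q)(\partial U)(1-Q)=0.$ Consequently,
$$\rank\partial U\leq2\rank Q\leq2\Tr(G)\quad\mbox{$\omega\,dm$-almost everywhere.}$$
Finally, differentiation of the Green function yields
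$$\mathcal{C}(F-G\omega)(z)=2\partial U(z)+\int\frac{\bar{w}}{R^2-z\bar{w}}(F-G\omega)(w)\,dm(w).$$
The modulus of the last kernel is at most $1/R$ when $|z|<R$ and $|w|<R/2.$ Now \eqref{balb} follows from \eqref{bala}.
\end{proof}

\begin{prop}\label{weak estimate} Let $\omega\geq0$ be a bounded compactly supported function with $|\mathcal{C}\omega|\leq1$ on $\mathbb{C}.$ Then
$$\int\mathbf{n}(s,X(z))\,\omega(z)\,dm(z)\leq\frac{16(2+c_0^2)}{s}\|K\|_1,\quad s>0.$$
\end{prop}
\begin{proof} Let $F:\mathbb{C}\to M_n$ be bounded and compactly supported. Assume first that $F\geq0,$ and apply Lemma \ref{balayage} with $R$ so large that, in addition, $R\geq2\int\Tr(F)\,dm.$ By \eqref{fan},
$$\mathbf{n}(2,\mathcal{C}F)\leq\mathbf{n}(1,\mathcal{C}(F-G\omega))+\mathbf{n}(1,\mathcal{C}(G\omega))\leq2\Tr(G)+\|\mathcal{C}(G\omega)\|_2^2$$
almost everywhere with respect to $\omega\,dm.$ Since $\|G\|_2^2\leq\Tr(G),$ Corollary \ref{l2 cor} gives
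$$\int\mathbf{n}(2,\mathcal{C}F)\,\omega\,dm\leq(2+c_0^2)\int\Tr(G)\,\omega\,dm\leq(2+c_0^2)\int\Tr(F)\,dm.$$
A general $F$ can be written as $F_1-F_2+iF_3-iF_4$ with $F_j\geq0$ and $\sum_j\Tr(F_j)\leq2\|F\|_1.$ Hence,
\begin{equation}\label{weak F}
\int\mathbf{n}(8,\mathcal{C}F)\,\omega\,dm\leq2(2+c_0^2)\int\|F\|_1\,dm.
\end{equation}

Let $P_i$ be the projection onto $\mathbb{C}e_i$ and let $L_i=|K|^{1/2}P_iV|K|^{1/2}.$ Then $X(z)=\sum_iL_i/(a_i-z)$ and, by the Cauchy-Schwarz inequality,
$$\sum_i\|L_i\|_1=\sum_i\||K|^{1/2}e_i\|\cdot\||K|^{1/2}V^*e_i\|\leq\|K\|_1.$$
Take $F=(\pi\delta^2)^{-1}\sum_iL_i\chi_{D(a_i,\delta)}.$ We have $\int\|F\|_1\,dm\leq\|K\|_1,$ and $\mathcal{C}F=X$ outside the discs $D(a_i,\delta).$ Letting $\delta\to0$ in \eqref{weak F}, we obtain the assertion for $s=8.$ The general case follows by rescaling $K.$
\end{proof}

\section{Kato's inequality with a subharmonic weight}

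This section contains the proofs of Theorem \ref{main theorem} \eqref{main first} and Theorem \ref{self-adjoint theorem}. We treat matrices first.

\begin{prop}\label{matrix prop} For every $1\leq p<\infty,$ there is a constant $c_p,$ depending only on $p,$ such that
$$\sum_ku_{E,p}(\lambda(k,A+K))\leq c_p\|K\|_p^p$$
whenever $A,K\in M_n,$ $A$ is normal and $\sigma(A)\subset E.$
\end{prop}
\begin{proof} Fix $\varepsilon>0.$ Let $u$ be the convolution of the subharmonic function $(u_{E,p}-(2\varepsilon)^p)_+$ with a smooth radial probability density supported in $D(0,\varepsilon).$ Then $u$ is smooth, subharmonic and non-negative. It vanishes on $\{d_E\leq\varepsilon\}$ and does not exceed $(d_E+\varepsilon)^p.$ Using the submean inequality for the lower bound, we get
\begin{equation}\label{u bounds}
u_{E,p}-(2\varepsilon)^p\leq u\leq2^pd_E^p.
\end{equation}
It therefore suffices to bound $S=\sum_ku(\lambda(k,A+K))$ by $c_p\|K\|_p^p$ and then let $\varepsilon\to0.$ By Proposition \ref{log estimate} and \eqref{N def},
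\begin{equation}\label{S bound}
S\leq\frac3{2\pi}\int_{1/2}^{\infty}\Big(\int\mathbf{n}(s,X(z))\Delta u(z)\,dm(z)\Big)\frac{ds}{s}.
\end{equation}

Let $p>1.$ For $a\in\sigma(A)$ and $r>0,$ Jensen's formula and \eqref{u bounds} give
$$\frac1{2\pi}\int_{D(a,r)}\Delta u\,dm\leq\frac1{2\pi}\int_0^{er}\Big(\int_{D(a,t)}\Delta u\,dm\Big)\frac{dt}{t}=\int_0^{2\pi}u(a+ere^{i\theta})\frac{d\theta}{2\pi}\leq(2er)^p.$$
Thus, Proposition \ref{cwikel estimate} applies to $d\nu=(2\pi)^{-1}(2e)^{-p}\Delta u\,dm,$ and \eqref{S bound} yields
$$S\leq3(2e)^p\cdot\frac{2p}{p-1}\,36^p\|K\|_p^p\int_{1/2}^{\infty}\frac{ds}{s^{p+1}}=\frac{6(144e)^p}{p-1}\|K\|_p^p.$$

Let $p=1.$ By Lemma \ref{minorant lemma} \eqref{mla}, we have $|\nabla u|\leq1.$ Choose $R$ such that $\sigma(A)\subset D(0,R)$ and $\|X(z)\|_{\infty}\leq\frac12$ for $|z|\geq R.$ Choose a smooth function $0\leq\eta\leq1$ which equals $1$ on $D(0,R),$ is supported in $D(0,3R)$ and satisfies $|\nabla\eta|\leq1/R.$ The right hand side of \eqref{S bound} does not change if $\Delta u$ is replaced with
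$$\eta\Delta u=4\bar{\partial}(\eta\,\partial u)-4\bar{\partial}\eta\cdot\partial u.$$
We have $|\partial u|\leq\frac12,$ $|\bar{\partial}\eta|\leq\frac1{2R}$ and $\int_{D(0,3R)}|w-z|^{-1}dm(w)\leq6\pi R$ for every $z.$ Hence,
$$|\mathcal{C}(\eta\Delta u)|\leq4\pi|\eta\,\partial u|+4|\mathcal{C}(\bar{\partial}\eta\cdot\partial u)|\leq2\pi+6\pi=8\pi.$$
Thus, Proposition \ref{weak estimate} applies to $\omega=(8\pi)^{-1}\eta\Delta u,$ and \eqref{S bound} yields
$$S\leq12\cdot16(2+c_0^2)\|K\|_1\int_{1/2}^{\infty}\frac{ds}{s^2}=384(2+c_0^2)\|K\|_1.$$
\end{proof}

The passage to operators also improves the norm estimate to a submajorization, because only the restriction of $K$ to a finite dimensional subspace is involved.

\begin{proof}[Proof of Theorem \ref{main theorem} \eqref{main first}] Put $B=A+K.$ Every root subspace of $B$ is a directed union of finite dimensional invariant subspaces, and each of these contains invariant subspaces of all smaller dimensions. Hence, the domain of $A$ contains a $B$-invariant subspace $L$ of dimension $n+1$ such that the eigenvalues of $B|_L$ are exactly $\lambda_0,\dots,\lambda_n.$ Let $P$ be the orthogonal projection onto $L.$

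Let $\{z_j\}_{j\geq0}$ be dense in $\sigma(A)$ and let $f_l(z)$ be the first of the points $z_0,\dots,z_l$ nearest to $z.$ On $\sigma(A),$ we have $f_l(z)\to z$ and $|f_l(z)-z|\leq|z_0-z|.$ By the spectral theorem and dominated convergence, $f_l(A)\xi\to A\xi$ for every $\xi\in L.$ Given $\varepsilon>0,$ we may therefore fix $f=f_l$ such that
$$\|(A-f(A))P\|_p\leq\varepsilon.$$

Let $H_0$ be the sum of the images of $L$ under the finitely many spectral projections of $f(A).$ This space is finite dimensional, contains $L$ and reduces $f(A).$ Define operators on $H_0$ by
$$A_0=f(A)|_{H_0},\quad K_0=(B-f(A))P|_{H_0}.$$
The operator $A_0$ is normal and $\sigma(A_0)\subset E.$ Since $A_0+K_0$ agrees with $B$ on $L,$ the numbers $\lambda_0,\dots,\lambda_n$ are among its eigenvalues. Since $\rank P=n+1,$ we also have
$$\|K_0\|_p\leq\|KP\|_p+\varepsilon\leq\Big(\sum_{k=0}^n\mu(k,K)^p\Big)^{1/p}+\varepsilon.$$
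Apply Proposition \ref{matrix prop} to $A_0$ and $K_0,$ recall that $u_{E,p}\geq0,$ and let $\varepsilon\to0.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{self-adjoint theorem}] Let $E=\sigma(A)\subset\mathbb{R}.$ The function $|\Im z|$ is a subharmonic minorant of $d_E,$ so it does not exceed $u_{E,1}.$ Its mean value over a circle of radius $r$ is an even convex function of the imaginary part of the centre. Hence, this mean value is at least $2r/\pi.$ By Lemma \ref{minorant lemma} \eqref{mlc},
$$u_{E,1}\geq\frac1{3\pi}d_E.$$
Theorem \ref{main theorem} \eqref{main first} now gives \eqref{submaj} with $C=3\pi c_1.$

For the last assertion, arrange a finite list of eigenvalues so that $d_E(\lambda_k)$ decreases, and apply \eqref{submaj} to each initial segment. Since $t\to t^p$ is convex and increasing, the Hardy-Littlewood-P\'olya inequality yields $\sum_kd_E(\lambda_k)^p\leq C^p\|K\|_p^p.$
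\end{proof}

\section{Kato's inequality vs analytic discs}

Here we show that the weight $u_{E,p}$ cannot be improved. The proof applies the polynomials of Theorem \ref{poletsky theorem} to the example with the cyclic shift from the Introduction.

\begin{proof}[Proof of Theorem \ref{main theorem} \eqref{main second}] Let $S_n\in M_n$ be the cyclic shift and let $J_n$ be the nilpotent matrix obtained by deleting its corner entry. Both are contractions and $\|S_n-J_n\|_1=1.$ By telescoping, $\|S_n^k-J_n^k\|_1\leq k.$ Hence, for a polynomial $f(\zeta)=\sum_kf_k\zeta^k,$ we have
$$\|f(S_n)-f(J_n)\|_p\leq\sum_kk|f_k|=:c_f.$$

The matrix $f(S_n)$ is normal, with eigenvalues $f(e^{2\pi ik/n}),$ $0\leq k<n.$ Replace each of them with a nearest point of $E,$ keeping the eigenvectors, and call the resulting normal matrix $A.$ Set $K=f(J_n)-A.$ All $n$ eigenvalues of $A+K=f(J_n)$ equal $f(0).$ By the assumption on $\varphi,$
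$$\varphi(f(0))^{1/p}\leq n^{-1/p}\|K\|_p\leq n^{-1/p}c_f+\Big(\frac1n\sum_{k=0}^{n-1}d_E(f(e^{2\pi ik/n}))^p\Big)^{1/p}.$$
Letting $n\to\infty,$ we obtain
$$\varphi(f(0))\leq\int_0^{2\pi}d_E(f(e^{i\theta}))^p\frac{d\theta}{2\pi}.$$
Take the infimum over all polynomials with $f(0)=z.$ By Theorem \ref{poletsky theorem}, $\varphi(z)\leq u_{E,p}(z).$
\end{proof}

\begin{proof}[Proof of Corollary \ref{criterion}] If such a function $u$ exists, then $cd_E^p\leq u_{E,p},$ and Theorem \ref{main theorem} \eqref{main first} shows that $E$ is a Kato set of order $p.$ Conversely, if $E$ is a Kato set of order $p$ with a constant $C,$ then $C^{-1}d_E^p\leq u_{E,p}$ by Theorem \ref{main theorem} \eqref{main second}.
\end{proof}

\section{Examples}\label{Examples}

A closed set is called $r$-convex if its complement is a union of open discs of radius $r.$ Such sets were brought into perturbation theory by Favorov and Golinskii \cite{FG}.

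\begin{thm}\label{example theorem} Let $1\leq p<\infty.$
\begin{enumerate}[(a)]
\item\label{exa} If $E$ is compact, is $r$-convex for some $r>0$ and has connected complement, then $E$ is a Kato set of order $p.$ This applies to every proper closed subset of $\mathbb{T}.$
\item\label{exb} For an integer $l\geq3,$ the star $E=\{z:\ z^l\in[0,\infty)\}$ is a Kato set of order $p$ if and only if $p>l/2.$ For $p\leq l/2,$ we even have $u_{E,p}=0.$
\end{enumerate}
\end{thm}

Part \eqref{exa} depends on the following consequence of Runge's theorem.

\begin{lem}\label{runge lemma} Let $E$ be a compact set with connected complement and let $\delta>0.$ There is a continuous subharmonic function $\psi\geq0$ on $\mathbb{C}$ such that $\psi\leq Cd_E$ everywhere and $\psi\geq cd_E$ on $\{d_E\geq\delta\},$ for some constants $c,C>0.$
\end{lem}
\begin{proof} Let $E\subset D(0,R).$ For every $z\notin E,$ there is a polynomial $f$ with $|f(z)|>1>\max_E|f|.$ By compactness, finitely many such polynomials $f_j$ suffice to ensure that $\max_j|f_j|>1$ on $\{d_E\geq\delta\}\cap\{|z|\leq2R\}.$ Set
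$$\psi(z)=(|z|-R)_++\sum_j\log_+|f_j(z)|.$$
This function vanishes near $E$ and is strictly positive on $\{d_E\geq\delta\}.$ Since $\psi(z)/d_E(z)\to1$ as $z\to\infty,$ both bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example theorem}] We start with \eqref{exa}. By Corollary \ref{criterion} and Lemma \ref{minorant lemma} \eqref{mlb}, it suffices to bound $u_{E,1}$ from below by a positive multiple of $d_E.$ Let $Z=\{d_E\geq r\}$ and set
$$v_0(z)=\log_+\frac{r}{d_Z(z)}=\sup_{a\in Z}\log_+\frac{r}{|z-a|},\quad z\notin Z.$$
This function is continuous and is a supremum of subharmonic functions, so it is subharmonic off $Z.$ Since $d_Z\geq r-d_E,$ we have $v_0\leq2d_E/r\leq1$ on $\{d_E\leq r/2\}.$

Take $\psi$ from Lemma \ref{runge lemma} with $\delta=r/4,$ and multiply it by a constant so that $\psi>1$ on $\{d_E=r/2\}.$ Let $v=\max\{v_0,\psi\}$ on $\{d_E<r/2\}$ and $v=\psi$ elsewhere. Near the set $\{d_E=r/2\},$ we have $v=\psi.$ Hence, $v$ is subharmonic on $\mathbb{C}.$ It is bounded by a multiple of $d_E,$ so $u_{E,1}\geq c'v$ for some $c'>0.$ This gives the required bound on $\{d_E\geq r/4\}.$

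Now let $0<d=d_E(z)<r/4.$ By $r$-convexity, there is $a\in Z$ with $\rho=|z-a|<r.$ Note that $\rho\geq r-d\geq3d.$ If $|w-z|=d/2$ and the angle between $w-z$ and $a-z$ is at most $\pi/3,$ then $d_E(w)<r/2$ and
$$|w-a|^2\leq\rho^2-\frac{\rho d}{2}+\frac{d^2}{4}\leq\rho^2-\frac{5\rho d}{12}\leq\Big(\rho-\frac{d}{5}\Big)^2.$$
Thus, $v(w)\geq v_0(w)\geq d/(5r)$ on one third of the circle $|w-z|=d/2.$ By Lemma \ref{minorant lemma} \eqref{mlc}, $u_{E,1}(z)\geq c'd/(45r),$ as required.

If $E$ is a proper closed subset of $\mathbb{T},$ then its complement is connected. Every point off $\mathbb{T}$ lies in an open disc of radius $\frac12$ which misses $\mathbb{T}.$ Every point $z\in\mathbb{T}\setminus E$ lies in the disc $D((\frac32-\varepsilon)z,\frac12),$ which misses $E$ for small $\varepsilon>0.$ Hence, $E$ is $\frac12$-convex, and the proof of \eqref{exa} is complete.

For \eqref{exb}, rotate $E$ so that $\Sigma=\{z\neq0:\ |\arg z|<\pi/l\}$ is a component of its complement. By symmetry, it is enough to study $u_{E,p}$ on $\Sigma,$ where
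$$d_E(z)=|z|\sin\theta(z),\quad\theta(z)=\frac{\pi}{l}-|\arg z|.$$

Let $p>l/2$ and $\beta=\frac{\pi}{l}-\frac{\pi}{2p}>0.$ Set $v(w)=\Re(w^p)$ for $|\arg w|\leq\frac{\pi}{2p}$ and $v(w)=0$ otherwise. This function is subharmonic on $\mathbb{C}.$ For $a\in\overline{\Sigma},$ we have $a+\Sigma\subset\Sigma$ and, therefore, $d_E(a+w)\geq d_E(w)\geq|w|\sin\beta$ whenever $v(w)\neq0.$ It follows that
$$(\sin\beta)^p\,v(\cdot-a)\leq u_{E,p},\quad a\in\overline{\Sigma}.$$
Given $z\in\Sigma,$ take $a=z-d_E(z).$ We get $u_{E,p}(z)\geq(\sin\beta)^pd_E(z)^p,$ so $E$ is a Kato set of order $p.$

Let $p=l/2$ and $u=u_{E,p}.$ Since $tE=E,$ maximality gives $u(tz)=t^pu(z)$ for $t>0.$ On $\Sigma,$ we have
$$0\leq\frac{u(z)}{\Re(z^p)}\leq\frac{\sin^p\theta(z)}{\sin(p\theta(z))}.$$
The middle ratio is upper semicontinuous and depends only on $\arg z.$ It tends to $0$ at the sides of $\Sigma,$ because $p>1.$ If it were not identically zero, it would attain a maximum $M>0$ inside $\Sigma.$ The maximum principle would then force $u=M\Re(z^p)$ on $\Sigma,$ contradicting the behaviour at the sides. Thus, $u_{E,l/2}=0.$ By Lemma \ref{minorant lemma} \eqref{mlb}, $u_{E,p}=0$ for all $p\leq l/2,$ and Corollary \ref{criterion} completes the proof of \eqref{exb}.
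\end{proof}

It remains to deal with Question \ref{cauchy question}. As in \cite{Hansmann2013}, we view a Cauchy transform as the determinant of a rank one perturbation. Zeros are counted with multiplicity.

\begin{prop}\label{zeros prop} Let $E$ be a compact Kato set of order $1$ with connected complement and let $\gamma$ be a complex measure on $E.$ If the function $f(z)=\int(\zeta-z)^{-1}d\gamma(\zeta),$ $z\notin E,$ is not identically zero, then
$$\sum_{f(z)=0}d_E(z)<\infty.$$
\end{prop}
\begin{proof} There is $l\geq1$ such that $z^lf(z)\to b\neq0$ as $z\to\infty.$ The difference $z^lf(z)-\int\zeta^l(\zeta-z)^{-1}d\gamma(\zeta)$ is a polynomial which tends to $b,$ so it equals $b.$ Setting $d\gamma_0=b^{-1}\zeta^ld\gamma,$ we see that the zeros of $f$ are among those of
$$f_0(z)=b^{-1}z^lf(z)=1+\int\frac{d\gamma_0(\zeta)}{\zeta-z}.$$
Partitioning $E$ into small pieces, we approximate $f_0,$ locally uniformly off $E,$ by functions
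$$1+\sum_j\frac{t_j}{a_j-z},\quad a_j\in E,\quad\sum_j|t_j|\leq\|\gamma_0\|,$$
with finitely many terms. Such a function equals $\det(A+K-z)/\det(A-z),$ where $A={\rm diag}(a_j)$ and $K=(\xi_i\xi_j)_{i,j}$ with $\xi_j^2=t_j.$ Since $\|K\|_1=\sum_j|t_j|,$ the sum of $d_E$ over its zeros is at most $C\|\gamma_0\|,$ where $C$ depends only on $E.$ By Hurwitz's theorem, the same bound holds for every finite family of zeros of $f_0.$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cauchy cor}] If $\supp\gamma=\mathbb{T},$ then the assertion is the Blaschke condition. It holds because $f$ belongs to the Hardy class $H^q$ for $q<1,$ by Smirnov's theorem. Otherwise, $E=\supp\gamma$ is a Kato set of order $1$ by Theorem \ref{example theorem} \eqref{exa}. Since $(1-\bar{\zeta}z)^{-1}=\zeta(\zeta-z)^{-1}$ for $\zeta\in\mathbb{T},$ it suffices to apply Proposition \ref{zeros prop} to the measure $\zeta\,d\gamma(\zeta).$
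\end{proof}

\end{document}
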